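\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\lk}{lk}

\title{Compressing discs and a Dehn's lemma for ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a knot is ribbon if and only if it bounds a singular disc whose holes satisfy a homological positivity condition. The disc may have arbitrary double curves and triple points. This yields a group-theoretic characterization of ribbon knots.
\end{abstract}
\maketitle

A {\em compressing disc} of an oriented knot $K\subset S^{3}$ is a smooth map $D:D^{2}\to S^{3}$ which parametrizes $K$ on $\partial D^2$ and whose interior meets $K$ transversely in finitely many points, the {\em holes}. We write $i(D,K)$ for the signed count of holes. Every hole $x\in\mathrm{Int}\,D^{2}$ has a partner $x'\in\partial D^{2}$ with $D(x')=D(x)$. A path in $D^{2}$ from $x$ to $x'$ is therefore mapped to a loop $\gamma_{x}$, which we call the {\em loop of the hole}. By a {\em neighborhood of $D$} we mean a compact connected $3$-manifold $N\subset S^{3}$ with $D(D^2)\subset\mathrm{Int}\,N$. The class $[\gamma_x]\in H_1(N)$ does not depend on the path.

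Dehn's lemma \cite{pa} recognizes the unknot from a singular disc: it suffices that there be no holes. We prove the corresponding statement for ribbon knots. Let $\mu$ and $\lambda$ be a meridian and a preferred longitude of $K$, with a common base point.

\begin{theorem}
\label{theorem:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is a ribbon knot.
\item[(ii)] $K$ has a compressing disc $D$ with a neighborhood $N$ such that no non-empty sum $[\gamma_{x_1}]+\cdots+[\gamma_{x_m}]$ of loops of holes, repetitions allowed, is zero in $H_{1}(N)$.
\item[(iii)] There is an oriented unknot $A\subset S^{3}-K$ such that $\lambda$ lies in the subgroup
\[ \langle\, g^{-1}\mu g \;|\; \lk(g,A)>0 \,\rangle\ \subset\ \pi_{1}(S^{3}-(K\cup A)). \]
\end{enumerate}
\end{theorem}

The main implication is (ii)$\Rightarrow$(i). As in Dehn's lemma, its hypothesis concerns only the way the knot pierces the disc, and its conclusion is a disc with no triple points. The sums in (ii) cannot be dispensed with: every knot bounds a disc with only clasp singularities, and in a regular neighborhood of that disc the two holes of a clasp have opposite non-zero classes. Nor is it enough to ask that all double arcs be of ribbon type, since every knot bounds such a disc if triple points are allowed \cite{ms}.

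Holes were first counted by Pannwitz \cite{pan}. Greene and Wiest \cite{gw} introduced the framing function $n_K(k)$, the least number of holes of a compressing disc with $i(D,K)=k$. Ito \cite{it} proved their conjecture that a knot having a compressing disc with just two holes, of opposite signs, is trivial. Freedman and Scharlemann \cite{fs} considered another extension of Dehn's lemma, to immersed loops in the boundary of a $3$-manifold. For ribbon knots, the usual homotopy-theoretic condition is that of being homotopy ribbon \cite{cg}, which is necessary but is not known to be sufficient. To our knowledge, Theorem~\ref{theorem:main} gives the first such condition that is both. It turns the slice-ribbon conjecture into the assertion that every slice knot satisfies (iii).

We begin with the covering space used throughout. Given $\phi\in H^{1}(N;\Z)$, choose a smooth map $u:N\to\R/\Z$ representing it, and put
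\[ \tN=\{(y,s)\in N\times\R \;|\; u(y)=s \bmod 1\}. \]
Let $p:\tN\to N$ and $h:\tN\to\R$ be the projections, and let $T(y,s)=(y,s+1)$. Fix a lift $\tD$ of $D$, with boundary $\tK$. For every hole $x$ we have
\begin{equation}
\label{eq:hole}
\tD(x)\in T^{-\phi(\gamma_{x})}\tK .
\end{equation}
Put $J=\bigcup_{j>0}T^{j}\tK$. Suppose that $\phi(\gamma_x)\neq0$ for all $x$. Then the interior of $\tD$ misses $\tK$. Trimming $\tD$ near its boundary gives a singular disc $D_0$ in the exterior of a thin tubular neighborhood $\nu(\tK)$. It is bounded by a simple curve on $\partial\nu(\tK)$ parallel to $\tK$, and it meets $J$ exactly at the holes with $\phi(\gamma_x)<0$.

The following estimate shows why holes should be related to four-dimensional invariants, as was suggested in \cite{gw,it}. It uses the embedding $\tN\subset N\times\R$, the simplest case of a construction of Farrell \cite{fa}. We write $g_4$ for the smooth four-genus.

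\begin{proposition}
\label{prop:four}
Let $D$ be a compressing disc of $K$ with $n$ holes, none of whose loops is null-homologous in the neighborhood $N$. Then $K$ bounds a smoothly immersed disc in $B^{4}$ with at most $n/2$ transverse double points. If $i(D,K)=0$, then $n\geq 4g_{4}(K)$.
\end{proposition}

\begin{proof}
Since $N\subset S^3$, the group $H_1(N)$ is torsion-free, so some $\phi$ is non-zero on every $\gamma_x$. After replacing $\phi$ by $-\phi$ if necessary, $D_0$ meets $J$ in $m\leq n/2$ points.

The tower proof of Dehn's lemma \cite[Chapter 4]{he} gives an embedded disc with the same boundary which meets $J$ at most $m$ times. Indeed, at the top of the tower the boundary of a thin regular neighborhood of the disc consists of spheres, and meets the preimage of $J$ in $2m$ points. The curve divides one of these spheres into two discs, one of which contains at most $m$ of the points. The cut-and-paste operations that descend the tower use each part of a disc at most once. Adding an annulus in $\nu(\tK)$, we get an embedded disc $E\subset\tN$ with $\partial E=\tK$ and $\#(E\cap J)\leq m$.

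For large $r$, regard $S^3\times[-r,r]$ as a collar of $\partial B^4=S^3\times\{r\}$, and form
\[ E\ \cup\ \{(p(z),s)\;|\; z\in\tK,\ h(z)\leq s\leq r\}. \]
After rounding the corner, this is an immersed disc bounded by $K$. A point of $\mathrm{Int}\,E$ lies on the second piece exactly when it lies on $J$. So the double points correspond to the points of $E\cap J$, with the same signs up to an overall convention.

The linking numbers $\ell_j=\lk(\tK,T^j\tK)$, $j\neq0$, of these null-homologous knots in $\tN$ satisfy $\ell_j=\ell_{-j}$. Hence $i(D,K)=\sum_{j\neq0}\ell_j=2\,E\cdot J$. If this is zero, the double points come in pairs of opposite signs. Replacing each pair by a tube gives an embedded oriented surface of genus at most $n/4$.
\end{proof}

When $\phi$ is positive on every $\gamma_x$, this construction gives a slice disc. It need not be a ribbon disc, because we have no control over the critical points of $h|_E$. To prove Theorem~\ref{theorem:main} we push the disc through a sequence of surfaces in $\tN$, changing the disc at each step so that only band moves and deaths occur. Most of the work lies in finding the sequence.

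\begin{proof}[Proof of Theorem \ref{theorem:main}]
(i)$\Rightarrow$(iii). Let $D$ be an immersed disc bounded by $K$ with only ribbon singularities. Its image collapses to a graph $\Gamma$. Let $H$ be a regular neighborhood of the image. The two holes of a ribbon singularity have opposite signs and homotopic loops, and these loops, one for each singularity, form a basis of $H_1(H)$. Let $\phi\in H^1(H;\Z)$ take the value $1$ on each of them.

Choose small disjoint oriented meridian discs of $\Gamma$ whose total intersection number with cycles of $\Gamma$ is $\phi$. Join them by bands missing $\Gamma$ into one embedded oriented disc. Its boundary $A$ is an unknot, which we isotope out of $H$ in $S^3-\Gamma$. Then $\lk(\gamma_x,A)=1$ for every hole. Since $i(D,K)=0$, the disc $D$ punctured at its holes expresses $\lambda$ as a product of elements $g^{-1}\mu^{\pm1}g$, one for each hole $x$, with $\lk(g,A)=\lk(\gamma_x,A)=1$.

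(iii)$\Rightarrow$(ii). An expression $\lambda=\prod g_i^{-1}\mu^{\pm1}g_i$ gives a map of a planar surface into the exterior of $K\cup A$. Cap its meridional boundary components with meridian discs, and join $\lambda$ to $K$ by an annulus. This gives a compressing disc in the exterior $N$ of $A$, whose $i$-th hole has a loop linking $A$ exactly $\lk(g_i,A)>0$ times. So (ii) holds. This argument applies to any oriented link $A$.

(ii)$\Rightarrow$(i). By (ii), the convex hull of the classes $[\gamma_x]$ in $H_1(N;\mathbb{Q})$ does not contain $0$. Hence there is $\phi\in H^1(N;\Z)$ with $\phi(\gamma_x)>0$ for every hole. We use the cover $\tN$ determined by $\phi$. By (\ref{eq:hole}), $\tD$ misses $J$ and its interior misses $\tK$.

We work with piecewise linear submanifolds. All curves, discs and handles are kept away from $\partial\tN$. Recall that a link is {\em ribbon} if it bounds disjoint smooth discs in $B^4$ on which the radius is a Morse function with no interior local maximum. The empty link counts as ribbon.

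A {\em half} is a $3$-dimensional submanifold $B\subset\tN$, closed as a subset, whose frontier $F(B)$ is a compact properly embedded surface, and which satisfies $\{h\leq-r\}\subset B\subset\{h\leq r\}$ for some $r$. Neither $B$ nor $F(B)$ has to be connected. Write $B<B'$ if $B\subset B'-F(B')$. A half $B$ is {\em periodic} if $B<TB$. In that case $p$ is injective on $B-T^{-1}B$.

Let $\G$ be the graph whose vertices are the periodic halves, taken up to powers of $T$. Two vertices are adjacent if they have representatives with
\[ X<Y<TX. \]
This relation is symmetric, as it implies $Y<TX<TY$. We will often use the following observation: if $X<Y<Y'<TX$, then $Y$ and $Y'$ are periodic and adjacent.

A {\em core} of a half $B$ is a half $V\subset B$ such that $B$ is obtained from $V$ by attaching finitely many disjoint $1$-handles $D^2\times[0,1]$ along $F(V)$. A core of a periodic half need not be periodic. For a compact orientable surface $F$, put
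\[ \kappa(F)=\sum\,(3-2\chi(F_i)), \]
the sum being over the components $F_i$ which are not spheres. This non-negative integer drops under compression along an essential curve, and is unchanged by compression along an inessential one. Let $c(B)$ be the least value of $\kappa(F(V))$ over all cores $V$ of $B$. A core attaining it is {\em minimal}.

Let $W$ be either $\tN$ or a half with $V<W$. We say that $V$ is {\em incompressible in $W$} if every loop in $F(V)$ which is null-homotopic in $W$ is null-homotopic in $F(V)$. Then every loop in $V$ which is null-homotopic in $W$ is null-homotopic in $V$, as one sees by cutting off a null-homotopy along $F(V)$. An {\em outer disc} of $V$ in $W$ is an embedded disc $f$ in the interior of $W$ such that $f\cap V=\partial f$ is an essential curve of $F(V)$. We need three elementary facts.

\begin{enumerate}
\item[(A)] {\em Let $B<W$. If a minimal core $V$ of $B$ is not incompressible in $W$, then it has an outer disc in $W$.}

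The loop theorem gives a disc in $W$ which meets $F(V)$ only in its boundary, an essential curve. If the disc lay in $V$, we could slide its boundary off the feet of the $1$-handles and cut $V$ along it. This would give a core of $B$ with smaller $\kappa$.
\smallskip

\item[(B)] {\em Let $V$ be a core of $B$. Take finitely many discs in general position, each of which either is an outer disc of $V$, or misses $V$ and has its boundary outside $B$. Then there is a homeomorphism of $\tN$, supported arbitrarily near the $1$-handles and preserving $V$, which moves the discs so that each meets the $1$-handles in cross-sections $D^2\times\{t\}$, $0<t<1$.}

Choose a generic arc $\{z\}\times[0,1]$ in each handle. The discs meet a thin tube about this arc in cross-sections. Expand the tube radially onto the handle.
\smallskip

\item[(C)] {\em Let $B<W$ and let $V$ be a minimal core of $B$. Let $f$ be an outer disc of $V$ in $W$, or a union of two disjoint ones, positioned as in {\rm(B)}. Then a thin regular neighborhood $B_f$ of $B\cup f$ is a half with $B<B_f<W$ and $c(B_f)<c(B)$.}

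The cross-sections cut the handles into segments. So $B_f$ is obtained from a regular neighborhood of $V\cup f$ by attaching one $1$-handle for each segment. The frontier of this core is $F(V)$ compressed along $f$.
\end{enumerate}

Call a periodic half {\em good} if it has a core which is incompressible in $\tN$. Define the {\em weight} of a periodic half $B$ to be $0$ if $B$ is good, and $c(B)$ otherwise. A core with $\kappa=0$ has only spheres in its frontier, so the halves of weight $0$ are exactly the good ones.

\begin{claim}
\label{claim:chain}
Let $V$ be a core of a half $X$.
\begin{enumerate}
\item[(a)] Let $X<Y<W$. If $V$ is incompressible in $Y$, and some core of $Y$ is incompressible in $W$, then $V$ is incompressible in $W$.
\item[(b)] If $X$ is periodic and $V$ is incompressible in $TX$, then $X$ is good.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
(a) Let $V'$ be the given core of $Y$. Let $\Delta$ consist of one cocore disc for each of its $1$-handles, made transverse to $F(V)$. Each component of $\Delta\cap F(V)$ is a circle which is null-homotopic in $Y$, and so bounds a disc in $F(V)$. On a component of $F(V)$ which is not a sphere, any two of these discs are nested or disjoint. Thus a loop $\gamma$ on that component can be homotoped in $F(V)$ off $\Delta$. It then lies in $Y-\Delta$, which deformation retracts to $V'$. If $\gamma$ is null-homotopic in $W$, the hypothesis on $V'$ shows that it is null-homotopic in $Y$. The hypothesis on $V$ then shows that it is null-homotopic in $F(V)$.

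(b) If $V$ is incompressible in $T^jX$, then the core $TV$ of $TX$ is incompressible in $T^{j+1}X$. By (a), so is $V$. Hence $V$ is incompressible in $T^jX$ for every $j\geq1$, and these halves exhaust $\tN$.
\end{proof}

The next claim adapts the argument that the complex of Seifert surfaces is connected \cite{st,ka}.

\begin{claim}
\label{claim:connected}
The graph $\G$ is connected. It has a vertex $B^{*}$ which is itself incompressible in $\tN$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $X$ and $Y$ be periodic halves. Translate $Y$ so that $Y\subset X$, and choose $m\geq1$ with $TX\subset T^{m-1}Y$. Using collars of the frontiers, choose halves
\[ X=X_0<X_1<\cdots<X_m<TX,\qquad Y=Y_0>Y_1>\cdots>Y_m>T^{-1}Y \]
with $F(X_j)$ and $F(T^jY_j)$ in general position for $j\geq1$. Put $Z_j=X_j\cap T^jY_j$. We have $X_j<X_{j+1}<TX_j$ and $T^jY_j<T^{j+1}Y_{j+1}<T^{j+1}Y_j$, so $Z_j<Z_{j+1}<TZ_j$. Thus $Y=Z_0,Z_1,\dots,Z_m=X_m,X$ is a path in $\G$.

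A generic sublevel set of $h$ is a periodic half, so we may choose a periodic half $B^*$ minimizing $\kappa(F(B^*))$. Suppose that it is not incompressible in $\tN$. The loop theorem gives a disc meeting the surface $\bigcup_jT^jF(B^*)$ only in its boundary, an essential curve. After a translation this curve lies on $F(B^*)$. The interior of the disc then lies in $TB^*-B^*$ or in $B^*-T^{-1}B^*$. In the first case add a thin neighborhood of the disc to $B^*$, and in the second case remove one. The result is a periodic half whose frontier has smaller $\kappa$, a contradiction.
\end{proof}

The path just constructed may pass through halves which are not good, even when its ends are good. The key point is that these can be avoided. Lowering $c$ by compressing a core while keeping track of $1$-handles, as in (C), is familiar from the end reductions of Brin and Thickstun \cite{bt}. We must show that the choices made in doing so do not matter.

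\begin{claim}
\label{claim:good}
Any two good vertices of $\G$ are joined by a path of good vertices.
\end{claim}

\begin{proof}[Proof of Claim]
Join them by a path in $\G$ whose largest weight $k$ is as small as possible, and suppose that $k>0$. Call a vertex {\em light} if its weight is less than $k$. We prove two statements.
\begin{enumerate}
\item[(1)] Two adjacent vertices of weight $k$ have a common light neighbor.
\item[(2)] Two light neighbors of a vertex of weight $k$ are joined by a path of light vertices.
\end{enumerate}
By (1), we can arrange that no two consecutive vertices of our path have weight $k$. By (2), we can then bypass every vertex of weight $k$. This contradicts the choice of $k$.

For (1), let $X<Y<TX$ both have weight $k$, and choose minimal cores $V_X$ and $V_Y$. Since $X$ is not good, Claim~\ref{claim:chain} shows that either $V_X$ is not incompressible in $Y$, or $V_Y$ is not incompressible in $TX$. By (A)--(C) we obtain either $X<X_f<Y$ with $c(X_f)<k$, or $Y<Y_f<TX$ with $c(Y_f)<k$. In both cases the new half is light and is adjacent to $X$ and to $Y$.

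For (2), let $X$ have weight $k$, and fix a minimal core $V$ of $X$. Let $Y$ be a light neighbor, translated so that $X<Y<TX$.

We first reduce to the case where $V$ has an outer disc in $Y$. Suppose that $V$ is incompressible in $Y$. Since $X$ is not good, Claim~\ref{claim:chain} shows that no core of $Y$ is incompressible in $TX$. In particular $Y$ is not good, and its weight is $c(Y)$. Applying (A)--(C) to $Y<TX$ gives $Y<Y_f<TX$, where $Y_f$ has smaller weight than $Y$ and is adjacent to $X$ and to $Y$. Replace $Y$ by $Y_f$ and repeat. As the weight drops each time, we arrive along a path of light vertices at a half $Y$ in which $V$ is not incompressible. By (A), $V$ has an outer disc $f$ in $Y$. Treat the second light neighbor $Y'$ in the same way, to get an outer disc $f'$ of the same core $V$ in $Y'$.

Next, there is a sequence $f=f_0,f_1,\dots,f_m=f'$ of outer discs of $V$ in $TX$ in which consecutive discs are disjoint. This is the standard surgery argument for disc complexes \cite{mc}. Make $f$ and $f'$ transverse. If they meet, let $d\subset f'$ be the disc cut off by an innermost circle of $f\cap f'$, or by an outermost arc if there are no circles. Surger $f$ along $d$, and push the result off $f$ to the side on which $d$ lies. For a circle, we get a disc with boundary parallel to $\partial f$. For an arc, we get two discs, at least one of which has essential boundary. So in each case there is an outer disc which is disjoint from $f$ and meets $f'$ in fewer components. The sequence exists by induction.

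Apply (B) to all the discs $f_j$ at once, by a homeomorphism supported in the interior of $Y\cap Y'$. We still have $f_0\subset Y$ and $f_m\subset Y'$, and consecutive discs are still disjoint. Choose the neighborhoods $X_{f_j\cup f_{j+1}}$ of (C) first, and then choose the neighborhoods $X_{f_j}$ so thin that
\[ Y>X_{f_0}<X_{f_0\cup f_1}>X_{f_1}<X_{f_1\cup f_2}>\cdots>X_{f_m}<Y'. \]
All these halves lie strictly between $X$ and $TX$, so they form a path in $\G$. They are light by (C). This proves (2).
\end{proof}

We now carry discs along paths in $\G$. Say that a periodic half $B$ has the {\em ribbon property} if $p(\partial E)\subset S^3$ is a ribbon link whenever $E$ is a union of finitely many disjoint properly embedded discs in $B$ with $\partial E\subset F(B)$. This makes sense because $p$ is injective on $F(B)$.

\begin{claim}
\label{claim:transport}
Let $T^{-1}B<B'<B$, and suppose that some core of $B'$ is incompressible in $B$. If $B'$ has the ribbon property, then so does $B$.
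\end{claim}

\begin{proof}[Proof of Claim]
Let $V$ be such a core, and let $E\subset B$ be as in the definition, transverse to $F(V)$. Each circle of $E\cap F(V)$ bounds a disc in $F(V)$. Surger $E$ along an innermost such disc and discard the sphere that results. Repeating this, we make $E$ disjoint from $F(V)$ without changing $\partial E$. Every component of $E$ has its boundary outside $V$, so now $E\cap V=\emptyset$. By (B), we may assume that $E'=E\cap B'$ consists of cross-sections of the $1$-handles. By hypothesis, $p(\partial E')$ bounds ribbon discs in the unit ball $B^4$.

The planar surface $P=E-\mathrm{Int}\,E'$ lies in $B-T^{-1}B$, so $p$ embeds it in $S^3$. Since $E'$ consists of discs, each component of $P$ contains a component of $\partial E$. There is therefore a Morse function $\rho:P\to[1,2]$ with $\rho^{-1}(2)=\partial E$ and $\rho^{-1}(1)=\partial E'$ which has no interior local maximum. Attach the surface $\{\rho(z)p(z)\;|\;z\in P\}\subset\R^4$ to the ribbon discs for $p(\partial E')$. The union is embedded and homeomorphic to $E$, and the radius has no interior local maximum on it. Thus $p(\partial E)$ is a ribbon link.
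\end{proof}

\begin{claim}
\label{claim:all}
Every periodic half has the ribbon property.
\end{claim}

\begin{proof}[Proof of Claim]
Let $E$ be a union of discs in the half $B^*$ of Claim~\ref{claim:connected}. Each component of $\partial E$ bounds a disc in $F(B^*)$, and this surface is embedded in $S^3$ by $p$. So $p(\partial E)$ is a trivial link, and $B^*$ has the ribbon property.

If $B$ and $B'$ are adjacent good vertices, we may translate $B'$ so that $T^{-1}B<B'<B$. A core of $B'$ which is incompressible in $\tN$ is incompressible in $B$, so Claim~\ref{claim:transport} applies. Since $B^*$ is good, Claim~\ref{claim:good} shows that every good half has the ribbon property.

For the remaining halves we use induction on the weight. Let $B$ have positive weight. By Claim~\ref{claim:chain}(b), no core of $T^{-1}B$ is incompressible in $B$. Starting from $T^{-1}B$, apply (A)--(C) inside $B$ until a minimal core of the current half is incompressible in $B$. This takes at least one step, and it terminates because $c$ drops at each step. We reach a half $B'$ as in Claim~\ref{claim:transport} with $c(B')<c(B)$. By induction $B'$ has the ribbon property, and hence so does $B$.
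\end{proof}

It remains to find a periodic half in which a copy of $K$ bounds a disc. Here we use that $\tD$ misses $J$. Take $r$ so large that $h>-r$ on $J$. Choose a smooth compactly supported function $\beta:\tN\to[0,\infty)$ which vanishes on $J$ and is at least $1$ on $\tD(D^2)\cup\{-r-1\leq h\leq-r\}$. Put
\[ \Phi(z)=\sum_{j\geq0}2^{j}\beta(T^jz). \]
The sum is locally finite, and $\Phi\circ T^{-1}\geq2\Phi$. The function $\Phi$ is at least $1$ on $\tD(D^2)\cup\{h\leq-r\}$, and it vanishes on $T\tK$ and wherever $h$ is large. Let $\varepsilon\in(0,1)$ be a regular value of $\Phi$ and of $\Phi|_{\partial\tN}$. Then $X=\{\Phi\geq\varepsilon\}$ is a periodic half containing $\tD(D^2)$ in its interior, and $T^{-1}X$ is disjoint from $\tK$.

For $\nu(\tK)$ sufficiently thin, $B=X-\mathrm{Int}\,\nu(\tK)$ is again periodic, since $T^{-1}B\subset T^{-1}X<B$. The trimmed disc $D_0$ lies in $B$, and its boundary is a simple curve on $\partial\nu(\tK)\subset F(B)$. By Dehn's lemma, this curve bounds a properly embedded disc in $B$. By Claim~\ref{claim:all}, its image under $p$ is a ribbon knot. That image is isotopic to $K$.
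\end{proof}

Condition (iii) is a relation in a group, so it passes to homomorphic images. Suppose that $K\cup A$ satisfies (iii) and that $K'\cup A'$ is another link. Suppose also that some homomorphism between their groups takes $(\mu,\lambda)$ to a meridian-longitude pair of $K'$, and pulls back $\lk(\,\cdot\,,A')$ to $\lk(\,\cdot\,,A)$. Then $K'$ is a ribbon knot, by the implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i).

Finally, we return to the framing function. Ito \cite{it} proved that $n_K(0)\geq2g(K)$, where $g$ is the Seifert genus, and conjectured that $n_K(0)\geq4g(K)$. In this form the conjecture fails. The square knot has genus two, and it bounds a disc with one positive and one negative clasp, which has only four holes. Proposition~\ref{prop:four} suggests that the constant $4$ belongs with the four-genus.

\begin{conjecture}
Every knot $K$ satisfies $n_{K}(0)\geq4g_{4}(K)$.
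\end{conjecture}

This holds when $g_4(K)\leq1$ by \cite{it}, and for torus knots, with equality, by \cite{gw}. Proposition~\ref{prop:four} gives the required bound for every disc whose holes have homologically non-trivial loops in some neighborhood. We have not been able to remove that hypothesis.

\end{document}
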